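\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}{\mathcal}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Interpolation in subsystems and in higher rank]{Interpolation on K3 and abelian surfaces in arbitrary subsystems and in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that general fat points, in any number and of any multiplicities, impose the expected number of conditions on \emph{every} space of sections of \emph{every} slope stable sheaf with $c_1=H$ on a very general primitively polarized K3 or abelian surface $(S,H)$. Zahariuc proved this for the complete linear system $|H|$. Fat points may be replaced by arbitrary linear conditions on jets, and the same results hold on the blowup of $\PP^2$ at $9$ very general points and on certain elliptic ruled surfaces. For the complete linear systems on these last surfaces, we also replace `very general' by an explicit necessary and sufficient condition.
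\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

The Segre--Harbourne--Gimigliano--Hirschowitz Conjecture predicts how many conditions general fat points impose on plane curves of a given degree, and De Volder and Laface \cite{DL05} formulated its analogue for K3 surfaces. There has been much recent progress on the asymptotic form of such questions, including the proof of Nagata's conjecture \cite{OAI26, Te26} and the computation of the Seshadri constant at a very general point of a very general K3 surface of degree $2$ \cite{Ro26}. An exact dimension formula, for any number of points and any multiplicities, was obtained by Zahariuc \cite{Za19, Za23} for certain complete linear systems on the following complex surfaces $S$:
\begin{enumerate}
\item\label{case: K3} a very general primitively polarized K3 surface $(S,H)$ of any degree;
\item\label{case: abelian} a very general primitively polarized abelian surface $(S,H)$ of any degree;
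\item\label{case: rational} the blowup of $\PP^2$ at $9$ very general points;
\item\label{case: ruled} a ruled surface $\PP{\sh U}$ over any elliptic curve $E$, where ${\sh U}$ is either ${\sh O}_E\oplus{\sh J}$ with ${\sh J}\in\Pic^0(E)$ very general, or the nonsplit extension of ${\sh O}_E$ by ${\sh O}_E$.
\end{enumerate}
Each of these carries a natural homomorphism $\deg:\NS(S)\to\ZZ$. In cases \ref{case: K3} and \ref{case: abelian}, $\NS(S)=\ZZ H$ and we set $\deg H=1$. We set $\deg D=-K_S\cdot D$ in case \ref{case: rational}, and $\deg D=-\frac12K_S\cdot D$ in case \ref{case: ruled}. The linear systems in \cite[Theorem 1.1]{Za23} all have degree $1$ in this sense.

We will remove two hypotheses from that theorem: the space of sections need not be complete, and the sheaf need not have rank $1$. Call a torsion free coherent sheaf ${\sh E}$ of rank $r$ \emph{primitive} if $\deg c_1({\sh E})=1$ and all subsheaves of rank less than $r$ have degree at most $0$. Every line bundle of degree $1$ is primitive. In cases \ref{case: K3} and \ref{case: abelian}, the primitive sheaves are precisely the slope stable sheaves with $c_1=H$.

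\begin{theorem}\label{theorem: main}
Let $S$ be one of the surfaces above, ${\sh E}$ any primitive sheaf of rank $r$ on $S$, and $V\subseteq H^0(S,{\sh E})$ any linear subspace. Let $m_1,\ldots,m_n$ be positive integers. Then, for general points $p_1,\ldots,p_n\in S$,
$$ \dim\left\{\sigma\in V:\sigma\in\mm_{p_i}^{m_i}{\sh E}_{p_i}\text{ for all }i\right\}
=\max\left\{0,\ \dim V-r\sum_{i=1}^n\frac{m_i(m_i+1)}{2}\right\}. $$
\end{theorem}

Zahariuc's theorem is the case in which ${\sh E}$ is a line bundle and $V=H^0(S,{\sh E})$. We stress that neither ${\sh E}$ nor $V$ is assumed general. (For the cohomology of general stable sheaves on K3 surfaces, see \cite{CNY23}.) Nothing of the sort holds for arbitrary systems of plane curves, even for a single fat point: Togliatti's projection of the cubic Veronese surface to $\PP^5$ satisfies a Laplace equation \cite{MMO13}, and special sets of base points give rise to the \emph{unexpected curves} of \cite{CHMN18}. Theorem \ref{theorem: main} says that in cases \ref{case: K3} and \ref{case: abelian} the map given by any subsystem of $|H|$ has general osculating spaces of the expected dimensions, and that no base scheme whatsoever admits an unexpected curve in $|H|$.

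The shape of a fat point plays no role either. Fix $M\geq2$, and let
$$ J=\left(\CC[x,y]/(x,y)^M\right)^{\oplus r}. $$
A \emph{frame} for ${\sh E}$ consists of a point $p$ at which ${\sh E}$ is locally free, an isomorphism of algebras ${\sh O}_p/\mm_p^M\simeq\CC[x,y]/(x,y)^M$, and a basis of ${\sh E}_p/\mm_p^M{\sh E}_p$ over this algebra. Frames form an irreducible variety, and each frame gives a Taylor expansion map $H^0(S,{\sh E})\to J$.

\begin{theorem}\label{theorem: jets}
Let $S$, ${\sh E}$ and $V$ be as in Theorem \ref{theorem: main}, and let $I\subseteq J$ be any linear subspace. Then the map $V\to J/I$ given by a general frame has maximal rank.
\end{theorem}

Since $V$ is arbitrary, Theorem \ref{theorem: jets} can be applied again to the kernel of this map. Doing so $n$ times with $I=(x,y)^{m_i}J$ and $M\geq m_i$ gives Theorem \ref{theorem: main}, by semicontinuity. In the same way, we get maximal rank for any union of generally embedded punctual schemes, for instance those defined by clusters of infinitely near points.

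Finally, for the complete linear systems of \cite{Za23} on rational and ruled surfaces, we determine exactly how general the surface has to be.

\begin{theorem}\label{theorem: explicit}
Let $(S,C,D)$ be either
\begin{itemize}
\item the blowup of $\PP^2$ at any $9$ distinct points of a smooth cubic, the proper transform of the cubic, and a $(-1)$-curve; or
\item the surface $\PP({\sh O}_E\oplus{\sh J})$ for any ${\sh J}\in\Pic^0(E)$, the section given by one of the summands, and a fibre of the ruling.
\end{itemize}
Then general fat points impose the expected number of conditions on $|aC+D|$, for all $a\geq1$ and all multiplicities, if and only if ${\sh O}_C(C)$ is not torsion.
\end{theorem}

For example, one may take any $9$ distinct rational points of a smooth Weierstrass cubic over $\QQ$ whose sum has infinite order.

We do not prove the conjecture of De Volder and Laface for $|dH|$ with $d\geq2$. Theorem \ref{theorem: main} itself is false for these classes, see Remark \ref{remark: sharpness}.

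The geometric strategy is that of \cite{Za19, Za23}: we degenerate to an elliptic surface whose fibres are obstructed, as in work of Chen \cite{Ch02}, and blow up a fibre. In \cite{Za23}, the resulting problem on a ruled surface is solved for a fat point using tangential covers and a theorem of Segal and Wilson \cite{SW85}. In \S\ref{section: one point}, we instead identify the interpolation determinant with a Wronskian. This argument is elementary, and works in any rank and for any $I$. In \S\ref{section: main proof}, we carry out the degeneration over the geometric generic point, which allows us to specialize an arbitrary pair $({\sh E},V)$, and we use Langton's method \cite{La75} to find a suitable limit of ${\sh E}$.

\section{Proof of the one point case on ruled surfaces}\label{section: one point}

\subsection{Jets of theta functions}\label{subsection: theta}

Let $\Lambda=\ZZ+\ZZ\tau$ with $\operatorname{Im}\tau>0$, and let $\theta$ be Riemann's theta function, so that
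$$ \theta(x+1)=\theta(x),\qquad\theta(x+\tau)=e^{-\pi i\tau-2\pi ix}\theta(x). $$
It is a section of a line bundle $\Theta$ of degree $1$ on $\CC/\Lambda$. Let $\Gamma\subset\CC^2$ be the subgroup generated by $(1,0)$ and $(\tau,2\pi i)$, and let $A^\natural=\CC^2/\Gamma$. The first projection makes $A^\natural$ a $\Ga$-torsor over $\CC/\Lambda$, which is algebraic by GAGA. It is nontrivial, because no entire function $h$ satisfies both $h(x+1)=h(x)$ and $h(x+\tau)=h(x)+2\pi i$. As $h^1({\sh O}_{\CC/\Lambda})=1$, all nontrivial $\Ga$-torsors are isomorphic to $A^\natural$ as affine bundles.

The surface $A^\natural$ is a commutative algebraic group, the universal vector extension of $\CC/\Lambda$. It is also Serre's example of a surface which has no nonconstant regular functions, although it is biholomorphic to $(\CC^*)^2$; see \cite[Chapter VI, \S3]{Ha70} and \cite[\S2.1]{Za19}. We will use both features.

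For $z\in\CC$, let
$$ G_z(x,y)=\theta(x+z)e^{zy}. $$
Up to normalization, this is the Baker--Akhiezer function familiar from the elliptic Calogero--Moser system \cite{Kr80, DP98}. Under $\Gamma$, it has the same factors of automorphy as $\theta(x)$, so it is a holomorphic section of the pullback of $\Theta$ to $A^\natural$. Moreover,
\begin{equation}\label{equation: shift}
e^{cy}\,G_z(x+c,y)=G_{c+z}(x,y)\quad\text{for all }c\in\CC.
\end{equation}

\begin{lemma}\label{lemma: span}
Let $w_1,\ldots,w_r\in\CC^2$ be distinct modulo $\Gamma$. Then the jets of the functions $G_z$, $z\in\CC$, span the algebra $\prod_{\nu=1}^r{\sh O}_{\CC^2,w_\nu}/\mm_{w_\nu}^M$.
\end{lemma}

\begin{proof}
Let $\chi_1=e^y$ and $\chi_2=e^{\tau y-2\pi ix}$. Then
$$ G_{z+1}=\chi_1G_z\quad\text{and}\quad G_{z+\tau}=e^{-\pi i\tau-2\pi iz}\chi_2G_z, $$
so the span is stable under multiplication by $\chi_1$ and $\chi_2$. The homomorphism $(\chi_1,\chi_2):\CC^2\to(\CC^*)^2$ is a local isomorphism with kernel $\Gamma$. Hence polynomials in $\chi_1,\chi_2$ realize arbitrary jets at $w_1,\ldots,w_r$, and the span is an ideal. It contains a unit, since for general $z$ the function $G_z$ vanishes at none of the $w_\nu$.
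\end{proof}

The following discrete variant is needed only for Theorem \ref{theorem: explicit}.

\begin{lemma}\label{lemma: progression}
Let $c,\eta\in\CC$ with $\eta\notin\QQ+\QQ\tau$. Then the jets of the functions $G_{c+n\eta}$, $n\in\ZZ$, span ${\sh O}_{\CC^2,0}/\mm_0^M$.
\end{lemma}

\begin{proof}
We first check that $g=(\eta,0,\eta)$ generates a Zariski dense subgroup of ${\sh G}=A^\natural\times\Ga$. Let ${\sh G}'$ be the identity component of the closure of $\ZZ g$. It surjects onto $\CC/\Lambda$ because $\eta$ is not torsion, so ${\sh G}/{\sh G}'$ is a quotient of $\Ga^2$. If ${\sh G}'\neq{\sh G}$, we get a nonzero algebraic homomorphism ${\sh G}\to\Ga$ which kills a nonzero multiple of $g$. Since $A^\natural$ has only constant regular functions, this homomorphism is a multiple of the projection to the last factor, which contradicts $\eta\neq0$.

Now let $\phi$ be a linear form on ${\sh O}_{\CC^2,0}/\mm_0^M$ which kills all the $G_{c+n\eta}$, and set
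$$ \Phi(z,u,v)=\phi\left(\theta(x+z)e^{ux+vy}\right). $$
This function is polynomial in $u,v$, it is $1$-periodic in $z$, and
$$ \Phi(z+\tau,u+2\pi i,v)=e^{-\pi i\tau-2\pi iz}\Phi(z,u,v). $$
It is therefore an algebraic section of the pullback of $\Theta$ to ${\sh G}$. It vanishes on $(c,0,c)+\ZZ g$, hence identically. Fix $z$ with $\theta(z)\neq0$. Then $\theta(x+z)$ is a unit, and the jets of the functions $e^{ux+vy}$ span ${\sh O}_{\CC^2,0}/\mm_0^M$, so $\phi=0$.
\end{proof}

\subsection{Interpolation at one point}

Let $F$ be a smooth projective curve of genus $1$, $\rho:A\to F$ a bundle of affine lines, and ${\sh W}$ a vector bundle of rank $r$ on $F$. We write $P_k(A,{\sh W})$ for the space of sections of $\rho^*{\sh W}$ whose restrictions to the fibres of $\rho$ are polynomials of degree less than $k$.

\begin{proposition}\label{proposition: one point}
Assume that either
\begin{itemize}
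\item[(a)] $A$ is a nontrivial $\Ga$-torsor, and ${\sh W}$ is stable of degree $1$; or
\item[(b)] $A$ is the total space of a non-torsion line bundle of degree $0$, and ${\sh W}$ is a line bundle of degree $1$.
\end{itemize}
Let $I\subset J$ be a subspace of codimension $k\geq1$. Then there is a frame for $\rho^*{\sh W}$ such that $P_k(A,{\sh W})\to J/I$ is injective.
\end{proposition}

The idea is that $P_k$ is spanned by the first $k$ Taylor coefficients of $G_z$ in $z$. By \eqref{equation: shift}, moving the point of the frame amounts to moving the centre of this Taylor expansion, so the interpolation determinant is a Wronskian.

\begin{proof}
Let $\phi_1,\ldots,\phi_k$ be a basis of the linear forms on $J$ which vanish on $I$.

(a) Let $\varpi:\widetilde F\to F$ be an isogeny of degree $r$. If ${\sh M}$ is a line bundle of degree $1$ on $\widetilde F$, then $\varpi^*\varpi_*{\sh M}$ is a sum of line bundles of degree $1$. Thus $\varpi_*{\sh M}$ is semistable of degree $1$, hence stable. Any two stable bundles of rank $r$ and degree $1$ on $F$ differ by a line bundle of degree $0$ \cite[Theorem 10]{At57}, so we can choose ${\sh M}$ such that ${\sh W}\simeq\varpi_*{\sh M}$. The torsor $\widetilde A=A\times_F\widetilde F$ is nontrivial, since $\varpi^*$ is injective on $H^1(F,{\sh O}_F)$, and
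$$ P_k(A,{\sh W})=P_k(\widetilde A,{\sh M}). $$
After choosing the origin of $\widetilde F$ suitably, we may identify $(\widetilde F,{\sh M},\widetilde A)$ with the triple $(\CC/\Lambda,\Theta,A^\natural)$ of \S\ref{subsection: theta}. The sections
$$ s_j=\partial_z^jG_z\big|_{z=0}=\theta(x)y^j+(\text{terms of lower degree in }y),\qquad 0\leq j<k, $$
form a basis of $P_k(\widetilde A,{\sh M})$, because the leading coefficient of any element of this space lies in $H^0(\Theta)=\CC\theta$.

A deck transformation of $\widetilde A\to A$ commutes with $\Ga$ and covers a translation, so it lifts to a map $(x,y)\mapsto(x+\lambda,y+h(x))$ of $\CC^2$. This lift normalizes $\Gamma$, and commutes with it since $\Gamma$ projects isomorphically to $\Lambda$. Thus $h$ is $\Lambda$-periodic, hence constant. So the deck transformations are the translations by some $w_1,\ldots,w_r\in\CC^2$, distinct modulo $\Gamma$.

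Identify $J$ with $\prod_\nu{\sh O}_{\CC^2,w_\nu}/\mm_{w_\nu}^M$ by translation. For $c\in\CC$, the map
\begin{equation}\label{equation: frame}
s\longmapsto\left(\text{the jets of }e^{cy}s(x+c,y)\text{ at }w_1,\ldots,w_r\right)\in J
\end{equation}
is the Taylor expansion in a frame for $\rho^*{\sh W}$ at the image of $(c,0)$ in $A$. Indeed, the $r$ sheets of $\widetilde A\to A$ trivialize $\rho^*{\sh W}$ near this point, and the factor $e^{cy}$ only rescales the basis by units. Let $g_i(z)=\phi_i(G_z)$. By \eqref{equation: shift}, the matrix of $P_k(A,{\sh W})\to J/I$ in this frame is
$$ \left(g_i^{(j)}(c)\right)_{1\leq i\leq k,\ 0\leq j<k}. $$
The entire functions $g_1,\ldots,g_k$ are linearly independent by Lemma \ref{lemma: span}. Their Wronskian is therefore nonzero at some $c$.

(b) Identify $(F,{\sh W})$ with $(\CC/\Lambda,\Theta)$. Then $A$ is the quotient of $\CC^2$ by
$$ (x,Y)\sim(x+1,Y)\sim(x+\tau,e^{2\pi i\eta}Y) $$
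for some $\eta\notin\QQ+\QQ\tau$, and the sections $s_j=\theta(x+j\eta)Y^j$, $0\leq j<k$, form a basis of $P_k(A,{\sh W})$. Near $Y=1$, write $Y=e^{\eta y}$, so that $s_j=G_{j\eta}$. Let $\gamma(z)\in J/I$ be the class of the jet of $G_z$ at $0$. In the frame \eqref{equation: frame}, with $r=1$ and $w_1=0$, the image of $s_j$ in $J/I$ is $\gamma(c+j\eta)$.

Let $\ell\geq0$ be the largest integer such that $\gamma(c),\ldots,\gamma(c+(\ell-1)\eta)$ are independent for some $c$. They are then independent for all $c$ outside a discrete set, and we choose $c$ such that $c+\ZZ\eta$ avoids this set. In the sequence $(\gamma(c+n\eta))_{n\in\ZZ}$, any $\ell$ consecutive terms are independent and any $\ell+1$ consecutive terms are dependent, so the whole sequence spans a space of dimension $\ell$. By Lemma \ref{lemma: progression}, $\ell=k$.
\end{proof}

For $r=1$ and $I=(x,y)^mJ$, part (a) gives a new proof of the characteristic $0$ case of \cite[Conjecture 2.5]{Za19}, which is the key step in \cite{Za23}.

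\section{Proof of the main results}\label{section: main proof}

Let $R=\CC[[t]]$ and $K=\CC((t))$. Any finite extension of $K$ has the form $K'=\CC((s))$ with $s^e=t$, and we then write $R'=\CC[[s]]$. By a \emph{family} we mean a smooth proper algebraic space $X$ over $R$ whose fibres are connected projective surfaces. (Our families will be projective schemes, except in the case of K3 surfaces of degree $2$.) We write $X_0$ for the central fibre and $X'=X\otimes_RR'$, and a subscript $0$ denotes restriction to $X_0$. Divisor classes on $X_{\overline K}$ specialize to divisor classes on $X_0$. Frames, and the space $J$, make sense over any field.

\begin{proposition}\label{proposition: degeneration}
Let $X$ be a family, and $f:X_0\to Y$ an elliptic fibration over a smooth projective curve, with fibre class $F$. Assume that
\begin{enumerate}
\item[(i)] there is a divisor class $H$ on $X$, ample on $X_K$, such that $H_0+F$ is ample;
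\item[(ii)] a general fibre of $f$ does not lift to a divisor on $X\otimes R/(t^2)$ flat over $R/(t^2)$.
\end{enumerate}
Define the degree of a divisor class on $X_{\overline K}$ as the intersection number of its specialization with $F$. Then the conclusion of Theorem \ref{theorem: jets} holds for $X_{\overline K}$, for all primitive ${\sh E}$, all $V$, and all $I$ defined over $\overline K$.
\end{proposition}

The proof rests on two lemmas. The first finds a good limit of the sheaf. It combines Langton's argument (\cite{La75}, \cite[\S2.B]{HL10}) with the theory of suitable polarizations \cite[\S5.3]{HL10}. We give the details, because the polarization that we need exists only on the central fibre.

\begin{lemma}\label{lemma: model}
In the situation of Proposition \ref{proposition: degeneration}, any primitive vector bundle ${\sh E}_{K'}$ on $X_{K'}$ extends to an $R'$-flat coherent sheaf ${\sh E}$ on $X'$, such that ${\sh E}_0$ is torsion free and its restriction to a general fibre of $f$ is stable of degree $1$.
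\end{lemma}

\begin{proof}
For $\nu\geq1$, the class $h_\nu=H_0+\nu F$ is ample. Let $\mu_\nu$ be the slope with respect to $h_\nu$; it is defined on the generic fibre too, by specialization. Let $r$ be the rank of ${\sh E}_{K'}$ and $\Delta=2rc_2-(r-1)c_1^2$ its discriminant. The $H$-slopes of subsheaves of ${\sh E}_{K'}$ are bounded above, and subsheaves of rank less than $r$ have degree at most $0$. We may thus fix an integer $N$ so large that
\begin{gather}
\mu_N({\sh B})<\mu_N({\sh E}_{K'})\quad\text{for all }{\sh B}\subset{\sh E}_{K'}\text{ with }0<\operatorname{rk}{\sh B}<r,\label{equation: N1}\\
h_N^2>\tfrac14r^2\Delta\,(H_0\cdot F)^2.\label{equation: N2}
\end{gather}

\emph{Step 1: there is an extension with ${\sh E}_0$ torsion free and $\mu_N$-semistable.} Suppose not. Start with a reflexive extension ${\sh E}^0$, so that ${\sh E}^0_0$ is torsion free. Given ${\sh E}^n$, let ${\sh B}_n\subset{\sh E}^n_0$ be the maximal destabilizing subsheaf, let ${\sh Q}_n={\sh E}^n_0/{\sh B}_n$, and let ${\sh E}^{n+1}$ be the kernel of ${\sh E}^n\to{\sh Q}_n$. There is an exact sequence
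$$ 0\longrightarrow{\sh Q}_n\xrightarrow{\ s\ }{\sh E}^{n+1}_0\longrightarrow{\sh B}_n\longrightarrow0, $$
so ${\sh E}^{n+1}_0$ is again torsion free. All nonzero subsheaves of ${\sh Q}_n$ have slope less than $\mu_N({\sh B}_n)$. Hence $\mu_N({\sh B}_{n+1})\leq\mu_N({\sh B}_n)$, and equality forces ${\sh B}_{n+1}\cap{\sh Q}_n=0$. These slopes lie in $\frac1{r!}\ZZ$ and exceed $\mu_N({\sh E}_{K'})$, so they are eventually constant. From then on, multiplication by $s$ gives injections
\begin{equation}\label{equation: Q}
{\sh Q}_n={\sh E}^n/{\sh E}^{n+1}\longrightarrow{\sh E}^{n+1}/{\sh E}^{n+2}={\sh Q}_{n+1}.
\end{equation}
The ranks of the ${\sh Q}_n$ are eventually constant as well, and then so are their $h_N$-degrees. From that point on, the ${\sh Q}_n$ form an increasing chain inside a common double dual. After renumbering, we may therefore assume that \eqref{equation: Q} is an isomorphism for all $n\geq0$.

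It follows that ${\sh E}^j=s^j{\sh E}^0+{\sh E}^n$ for $j\leq n$, and that the sheaves ${\sh E}^0/{\sh E}^n$ form a compatible system of quotients of ${\sh E}^0$, flat over $R'/(s^n)$. By Grothendieck's existence theorem \cite[Chapter V, \S6]{Kn71}, they come from an $R'$-flat quotient of ${\sh E}^0$ which restricts to ${\sh Q}_0$ on $X_0$. On the generic fibre, its kernel has the same rank and slope as ${\sh B}_0$. This contradicts \eqref{equation: N1}.

\emph{Step 2: such an ${\sh E}_0$ is semistable on the generic fibre of $f$.} To a saturated subsheaf ${\sh B}\subset{\sh E}_0$ of rank $0<r'<r$, attach the class $\xi=rc_1({\sh B})-r'c_1({\sh E}_0)$. We have $\xi\cdot h_N\leq0$. Suppose that $\xi\cdot F>0$ for some ${\sh B}$. The integers $\xi\cdot F$ are bounded above, so among all such ${\sh B}$ there is one for which
$$ \nu=-\frac{\xi\cdot H_0}{\xi\cdot F}\geq N $$
is smallest. Then ${\sh E}_0$ is $\mu_\nu$-semistable and $\xi\cdot h_\nu=0$, so ${\sh B}$ and ${\sh E}_0/{\sh B}$ are $\mu_\nu$-semistable too. Their discriminants are nonnegative by Bogomolov's inequality \cite[Theorem 3.4.1]{HL10}, and the identity
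$$ \Delta=\frac r{r'}\Delta({\sh B})+\frac r{r-r'}\Delta({\sh E}_0/{\sh B})-\frac{\xi^2}{r'(r-r')} $$
gives $-\xi^2\leq r^2\Delta/4$. Apply the Cauchy--Schwarz inequality to $\xi$ and the projection of $F$ in the negative definite space $h_\nu^\perp$. We obtain
$$ 1\leq(\xi\cdot F)^2\leq(-\xi^2)\frac{(h_\nu\cdot F)^2}{h_\nu^2}\leq\frac{r^2\Delta\,(H_0\cdot F)^2}{4h_N^2}, $$
which contradicts \eqref{equation: N2}.

Thus the restriction of ${\sh E}_0$ to a general fibre is semistable. It has degree $1$, so it is stable.
\end{proof}

The second lemma transfers Proposition \ref{proposition: one point} to the generic fibre. Let $X$ be any family, and $F\subset X_0$ a smooth curve of genus $1$. Let $\widetilde X$ be obtained by blowing up $X$ along $F$ and removing the proper transform of $X_0$. If $t,u,v$ are local coordinates on $X$ in which $F=\{t=u=0\}$, then $t,u/t,v$ are coordinates on $\widetilde X$. So $\widetilde X$ is smooth over $R$, its generic fibre is $X_K$, and its central fibre is an affine bundle $\rho:A\to F$. More precisely, $A$ is the torsor under $N_{F/X_0}$ whose local sections are the local liftings of $F$ modulo $t^2$.

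Let ${\sh E}$ be an $R'$-flat coherent sheaf on $X'$, locally free along $F$, and let $V\subseteq H^0(X_{K'},{\sh E})$ be a subspace of dimension $k\geq1$. The image of $V\cap H^0(X',{\sh E})$ in $H^0(X_0,{\sh E}_0)$ is a $k$-dimensional complex vector space $V_0$.

\begin{lemma}\label{lemma: transfer}
Assume that $A$ and ${\sh W}={\sh E}|_F$ are as in Proposition \ref{proposition: one point}, and that no nonzero element of $V_0$ vanishes to order at least $k$ along $F$. Then, for any subspace $I\subset J\otimes K'$ of codimension $k$, there is a frame on $X_{K'}$ such that $V\to(J\otimes K')/I$ is bijective.
\end{lemma}

\begin{proof}
Let $\widetilde X'=\widetilde X\otimes_RR'$. Its central fibre is still $A$, and the pullback of ${\sh E}$ restricts to $\rho^*{\sh W}$ on $A$. For $0\neq\sigma\in V$, let $w$ be the order of vanishing of $\sigma$ along $A$, and set $\operatorname{in}(\sigma)=(s^{-w}\sigma)|_A\neq0$. We claim that
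\begin{equation}\label{equation: initial}
\operatorname{in}(\sigma)\in P_k(A,{\sh W}).
\end{equation}
After multiplying $\sigma$ by a power of $s$, we may assume that it lies in $H^0(X',{\sh E})$ and has nonzero image in $V_0$. In a local basis at a point of $F$, write
$$ \sigma=\sum_{i,j\geq0}\sigma_{ij}(v)s^iu^j=\sum_{i,j\geq0}\sigma_{ij}(v)s^{i+ej}(u/t)^j. $$
Then $w=\min\{i+ej:\sigma_{ij}\neq0\}$. By assumption, $\sigma_{0j}\neq0$ for some $j<k$, so $w<ek$. Hence $\operatorname{in}(\sigma)=\sum_{i+ej=w}\sigma_{ij}(v)(u/t)^j$ has degree less than $k$ in $u/t$, as claimed.

Let $I_0\subset J$ be the reduction of $I\cap(J\otimes R')$ modulo $s$. It has codimension $k$. Choose a frame at a point $q\in A$ as in Proposition \ref{proposition: one point} for $I_0$, and lift its coordinates and its basis to the completion of $\widetilde X'$ at $q$. The completed local ring is then $R'[[x,y]]$, and we obtain a frame at the $K'$-point $x=y=0$ of $X_{K'}$. Suppose that the expansion of some $0\neq\sigma\in V$ in this frame lies in $I$. Then the expansion of $s^{-w}\sigma$ lies in $I\cap(J\otimes R')$, so that of $\operatorname{in}(\sigma)$ lies in $I_0$. This contradicts \eqref{equation: initial} and the choice of the frame.
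\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: degeneration}]
Replacing ${\sh E}$ by its double dual, which is still primitive, we may assume that it is locally free. Let $k=\dim V$, which we may assume is positive. After increasing $M$ if necessary, we can replace $I$ by a subspace of codimension $k$ which contains it or is contained in it. Since maximal rank is an open condition, it suffices to find one frame for which the map from $V$ to the quotient by $I$ is bijective.

All the data are defined over a finite extension $K'$ of $K$. Extend ${\sh E}$ to $X'$ as in Lemma \ref{lemma: model}. A stable bundle of degree $1$ on a curve of genus $1$ has $h^0=1$, so ${\sh N}=f_*{\sh E}_0$ is a line bundle on $Y$, and $V_0\subseteq H^0(Y,{\sh N})$. Let $F=f^{-1}(b)$ be a general fibre. Then ${\sh E}_0$ is locally free along $F$, hence so is ${\sh E}$ by flatness, and ${\sh E}|_F$ is stable of degree $1$. Since $N_{F/X_0}\simeq{\sh O}_F$, assumption (ii) says that $A$ is a nontrivial $\Ga$-torsor.

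In characteristic $0$, a linear series on a curve is unramified at a general point, so $V_0\cap H^0(Y,{\sh N}(-kb))=0$. By the projection formula, this means that no nonzero element of $V_0$ vanishes to order at least $k$ along $F$. Lemma \ref{lemma: transfer} concludes the proof.
\end{proof}

We now deduce Theorem \ref{theorem: jets}. In each case, we will describe a smooth irreducible parameter space $B$ for the surfaces in question, a point $o\in B$ corresponding to an elliptic surface, and a tangent vector at $o$ along which the general elliptic fibre does not deform. These data are defined over a countable algebraically closed field $k_0\subset\CC$. A very general $S$ is the fibre over a point $\Spec\CC\to B$ lying over the generic point of $B_{k_0}$.

Choose an arc $\Spec R\to B$ through $o$ with the given tangent vector, whose local coordinates are power series algebraically independent over $\CC$. This is possible because $K$ has infinite transcendence degree over $\CC$. Let $X$ be the induced family. Both $\CC$ and $\overline K$ are now algebraically closed extensions of the countable field $k_0(B)$, with the cardinality of the continuum. They are therefore isomorphic over $k_0(B)$, and such an isomorphism identifies $S$ with $X_{\overline K}$. It carries any triple $({\sh E},V,I)$ on $S$ to a similar triple on $X_{\overline K}$.

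So we only need to check the hypotheses of Proposition \ref{proposition: degeneration}, and that the two notions of degree agree. Hypothesis (i) is automatic when $X$ is projective. The specializations are those of \cite{Za19, Za23}.

\subsubsection*{K3 and abelian surfaces}
For K3 surfaces of degree $2g-2$, let $X_0$ be an elliptic K3 surface of Picard rank $2$ with a section $\Sigma$, and let $H_0=\Sigma+gF$. This class is nef and big, it is ample unless $g=2$, and $H_0+F$ is always ample. Let $B$ be a connected \'etale chart at $(X_0,H_0)$ of the moduli stack of primitively quasi-polarized K3 surfaces \cite[\S2]{Ma14}, which is smooth and irreducible over $\CC$. For abelian surfaces of type $(1,d)$, let $X_0=F\times Y$ be a product of elliptic curves, $H_0$ the product polarization of bidegree $(1,d)$, and $B$ a connected \'etale chart of the corresponding moduli stack on which the polarization is given by a line bundle.

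In both cases $H_0\cdot F=1$, so the degrees agree. The pairing
$$ H^1(X_0,{\sh T}_{X_0})\times H^1(X_0,\Omega_{X_0})\longrightarrow H^2(X_0,{\sh O}_{X_0})\simeq\CC $$
is perfect, and a line bundle extends along a first order deformation if and only if its Chern class pairs to zero with it. In particular, $T_oB$ is the annihilator of $c_1(H_0)$. Since $F$ and $H_0$ are not proportional, some vector in $T_oB$ does not annihilate $c_1(F)$. The line bundle ${\sh O}(F)$ does not extend in this direction, so no fibre does.

\subsubsection*{Rational surfaces}
Let $B$ be the space of $9$-tuples of distinct points of $\PP^2$, and $o=(q_1,\ldots,q_9)$ the base locus of a general pencil of cubics. Then $F=-K_{X_0}$, so the degrees agree. Take the tangent vector which fixes $q_1,\ldots,q_8$ and moves $q_9$ along some $v\neq0$. Since $H^1(X_0,{\sh O}_{X_0})=0$, a first order lifting of a fibre is anticanonical. It is thus given by a cubic form $Q+tQ'$ vanishing at $q_1,\ldots,q_8$ and $q_9+tv$. Then $Q'$ belongs to the pencil and vanishes at $q_9$, so the cubic $Q=0$ is tangent to $v$. This holds for only one member of the pencil.

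\subsubsection*{Ruled surfaces}
Let $B=\Pic^0(E)$ or $B=\operatorname{Ext}^1({\sh O}_E,{\sh O}_E)$, with $o$ the origin and any nonzero tangent vector. In the second case, all points of $B\setminus\{o\}$ give the same surface $S$. We have $X_0=E\times\PP^1$ and $F\equiv-\frac12K_{X_0}$, so the degrees agree. The first order deformation of ${\sh O}_E^{\oplus2}$ has class
$$ \kappa\otimes\beta\in H^1(E,{\sh O}_E)\otimes\operatorname{End}(\CC^2), $$
where $\kappa\neq0$, and $\beta$ is a projection of rank $1$ or a nonzero nilpotent, respectively. The fibre of $f$ corresponding to a line $\ell\subset\CC^2$ lifts if and only if the subbundle $\ell\otimes{\sh O}_E$ does, that is, if and only if $\beta(\ell)\subseteq\ell$. There are at most two such lines.

\medskip

Theorems \ref{theorem: jets} and \ref{theorem: main} are now proved.

\begin{proof}[Proof of Theorem \ref{theorem: explicit}]
Let ${\sh L}={\sh O}_S(aC+D)$ and $k=a+1$. In both cases, $C^2=K_S\cdot C=0$, $C\cdot D=1$, and $D-C$ is not effective. Hence a nonzero section of ${\sh L}$ vanishes to order less than $k$ along $C$. Each ${\sh L}(-jC)|_C$ has degree $1$, so $h^0({\sh L})\leq k$. On the other hand, $\chi({\sh L})=k$ by Riemann--Roch, and $h^2({\sh L})=0$ because $C$ is nef and $(K_S-aC-D)\cdot C<0$. Thus $h^0({\sh L})=k$.

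Assume that ${\sh O}_C(C)$ is not torsion. Apply Lemma \ref{lemma: transfer} to the trivial family $X=S\otimes R$, with $K'=K$, $F=C$, ${\sh E}$ the pullback of ${\sh L}$, and $V=H^0(S,{\sh L})\otimes K$. This is the deformation to the normal cone, which is also used in \cite{OAI26, Te26}. Here $A$ is the total space of ${\sh O}_C(C)$, so we are in case (b) of Proposition \ref{proposition: one point}. For any $I\subset J$ of codimension $k$, the frames for which $H^0(S,{\sh L})\to J/I$ is bijective thus form an open set which has a $K$-point, and is therefore nonempty. As before, it follows that for $I$ of any codimension, this map has maximal rank for a general frame.

Now let $Z\subset\CC^2$ be a union of fat points of the given multiplicities. As $\epsilon\to0$, the schemes $\epsilon Z$ tend to a scheme $Z_0$ supported at the origin. We have just shown that $Z_0$, embedded in $S$ by a suitable analytic chart, imposes the expected number of conditions on $|{\sh L}|$. By semicontinuity, so does $\epsilon Z$ for small $\epsilon\neq0$, and hence so do general fat points.

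Conversely, if ${\sh O}_C(C)$ has finite order $p$, then $h^0({\sh O}_S(pC))\geq2$. This is clear for the ruled surface, and for the rational surface it follows from $H^1({\sh O}_S((p-1)C))=0$. So $|pmC+D|$ contains a curve of multiplicity at least $m$ at any given point. Its dimension is $pm$, which is less than $m(m+1)/2$ as soon as $m\geq2p$.
\end{proof}

\begin{remark}\label{remark: sharpness}
Neither condition in the definition of a primitive sheaf can be dropped from Theorem \ref{theorem: main}. In case \ref{case: K3}, let $\sigma_0,\sigma_1$ be independent sections of ${\sh O}_S(H)$. For $d\geq2$, the three-dimensional space
$$ \sigma_0^{d-2}\cdot\langle\sigma_0^2,\sigma_0\sigma_1,\sigma_1^2\rangle\subset H^0(S,{\sh O}_S(dH)) $$
contains a nonzero section which is singular at any given point. For the unstable sheaf ${\sh O}_S(H)\oplus{\sh O}_S$, a simple point imposes one condition on $\langle\sigma_0,\sigma_1\rangle$ instead of two. Some generality of $S$ is also necessary, as the elliptic surfaces $X_0$ show. We do not know whether Picard rank $1$ suffices in Theorem \ref{theorem: main}.
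\end{remark}

\begin{thebibliography}{CHMN18}

\bibitem[At57]{At57} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Ch02]{Ch02} X. Chen, \emph{A simple proof that rational curves on K3 are nodal}, Math. Ann. \textbf{324} (2002), 71--104.

\bibitem[CHMN18]{CHMN18} D. Cook II, B. Harbourne, J. Migliore, and U. Nagel, \emph{Line arrangements and configurations of points with an unexpected geometric property}, Compos. Math. \textbf{154} (2018), 2150--2194.

\bibitem[CNY23]{CNY23} I. Coskun, H. Nuer, and K. Yoshioka, \emph{The cohomology of the general stable sheaf on a K3 surface}, Adv. Math. \textbf{426} (2023); arXiv:2106.13047.

\bibitem[DL05]{DL05} C. De Volder and A. Laface, \emph{Linear systems on generic K3 surfaces}, Bull. Belg. Math. Soc. Simon Stevin \textbf{12} (2005); arXiv:math/0309073.

\bibitem[DP98]{DP98} E. D'Hoker and D. H. Phong, \emph{Calogero--Moser systems in $SU(N)$ Seiberg--Witten theory}, Nuclear Phys. B \textbf{513} (1998), 405--444.

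\bibitem[Ha70]{Ha70} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Kn71]{Kn71} D. Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[Kr80]{Kr80} I. M. Krichever, \emph{Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. \textbf{14} (1980), 282--290.

\bibitem[La75]{La75} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem[Ma14]{Ma14} D. Maulik, \emph{Supersingular K3 surfaces for large primes}, Duke Math. J. \textbf{163} (2014), 2357--2425.

\bibitem[MMO13]{MMO13} E. Mezzetti, R. M. Mir\'o-Roig, and G. Ottaviani, \emph{Laplace equations and the weak Lefschetz property}, Canad. J. Math. \textbf{65} (2013), 634--654.

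\bibitem[OAI26]{OAI26} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Ro26]{Ro26} S. Rollenske, \emph{Transforming local positivity: from minimal valuations to irrational Seshadri constants}, arXiv:2611.18289.

\bibitem[SW85]{SW85} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem[Te26]{Te26} J. Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\bibitem[Za19]{Za19} A. Zahariuc, \emph{Elliptic surfaces and linear systems with fat points}, Math. Z. \textbf{293} (2019); arXiv:1711.09323.

\bibitem[Za23]{Za23} A. Zahariuc, \emph{Interpolation of fat points on K3 and abelian surfaces}, arXiv:2312.12092.

\end{thebibliography}

\end{document}
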